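\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of the attractor property for irreversible interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study translation-invariant interacting particle systems on $\Z^d$ that have finitely many local states and preserve a Gibbs measure. Jahnel and K\"ulske showed that limit points of translation-invariant trajectories are Gibbs measures, provided that zero entropy loss implies the Gibbs property. We give a short proof of this theorem. A single tangent-line bound for the logarithm shows that the defect in the DLR equations, tested along any jump of the dynamics, is square integrable in time. The proof uses neither the existence of entropy densities nor the semicontinuity of the entropy loss.

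It also removes the assumptions of non-nullness along the trajectory, asymptotic decoupling, a minimal transition rate and the absence of traps. For irreducible dynamics, reversible or not, it gives the attractor property without any hypothesis on the entropy loss.
\end{abstract}

\maketitle

\section{Introduction}
An interacting particle system (IPS) that preserves a Gibbs measure $\mu$ need not converge to it. There may be several phases, and an irreversible dynamics may move among them forever. One can still ask for the \emph{attractor property}: every weak limit point of a trajectory of translation-invariant measures is a Gibbs measure for the specification of $\mu$.

Holley \cite{Ho71} proved this for the stochastic Ising model by means of relative entropy, and Higuchi and Shiga \cite{HiSh75} treated further reversible spin systems. The method was brought to irreversible spin-flip and exchange dynamics in \cite{Ku84,Ha96,As98}. The theorem that concerns us is due to Jahnel and K\"ulske \cite{JaKu19}. It allows general finite alphabets, updates of several sites and quasilocal specifications, and it assumes that measures with zero entropy loss are Gibbs. Jahnel and K\"oppl \cite{JaKo23} later verified such an assumption for irreducible dynamics, under a summability condition on the specification. Related results cover Glauber dynamics on non-amenable groups \cite{Sh20}, reversible dynamics in the continuum \cite{JKSZ25}, and positive-rate systems with a stationary product measure \cite{MaTa26}.

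\subsection{Entropy loss and semicontinuity}
The proofs in \cite{JaKu19,JaKo23}, which are the only ones we know in comparable generality, show that an entropy loss per site exists and is upper semicontinuous as a function of the measure. In \cite{JaKu19} the loss is split into an energy part and an entropy part. The rates in the latter are truncated to produce a quantity that is monotone along dyadic boxes, and the truncation is then removed. The last step is delicate, because small errors in the rates multiply logarithms of cylinder probabilities, which can be arbitrarily large. Our proof has none of these steps, and it uses no result of \cite{JaKu19,JaKo23}.

\subsection{A linear bound on the entropy loss}
We remove the logarithm before making any approximation, by the inequality
\begin{equation}\label{tangent}
\log x\le(1+u)(x-1)+u^2\qquad(x>0,\ |u|\le 1/2).
\end{equation}
It follows from $\log y\le y-1$ at $y=(1+u)x$ and from $u-\log(1+u)\le u^2$. We take for $x$ the factor by which the local density with respect to $\mu$ changes in a jump, and for $u$ a multiple of a test function. The mean of $x$ is bounded uniformly in the measure, so approximation errors are harmless. The terms $x-1$ then cancel by stationarity of $\mu$, and the terms $u(x-1)$ give the defect in a DLR equation. This defect is the expectation of a fixed continuous function, and so it passes to weak limits.

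Several ingredients are borrowed. The entropy method is Holley's. Lower bounds on entropy production through variational formulas with test functions are classical, see \cite{DoVa75,GPV88}, and also \cite{FRZ98} for stationary states and \cite{HPST18} for jump processes. The comparison of rates averaged under two different measures occurs in the proof of \cite[Proposition 3.1]{JaKu19}. There it is made in front of the logarithm and requires non-nullness, while $\log x\le x$ is used for boundary terms. The closest relative of our Proposition~\ref{decay} is in \cite{JKSZ25}, where the dissipation of a reversible birth-and-death process is bounded below by a relative entropy between the two sides of the equilibrium equation. The passage from integrability to convergence is Barb\u{a}lat's lemma \cite{Ba59}.

\subsection{Organisation of the paper}
Section~\ref{setting} gives the setting and the two theorems. In Section~\ref{strategy} we derive them from an elementary lemma and two propositions, which are proved in Section~\ref{proofs}. The appendix shows the main estimate for a single site and is not needed for the proofs.

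\section{Limit points of interacting particle systems}\label{setting}

\subsection{Gibbs measures and local densities}
Let $\Omega=\{1,\dots,q\}^{\Z^d}$, and let $\PP_\theta$ be the set of translation-invariant probability measures on $\Omega$. For $\Lambda\Subset\Z^d$ and $\xi\in\{1,\dots,q\}^\Lambda$, we write $\one_\xi$ for the indicator of the cylinder $\{\eta:\eta_\Lambda=\xi\}$ and $\nu(\xi)$ for its probability under $\nu$. A function is \emph{$\Lambda$-local} if it depends only on $\eta_\Lambda$. Limits $\Lambda\uparrow\Z^d$ are taken along arbitrary sequences of finite sets that eventually contain each site. For $F\in C(\Omega)$, the supremum norm is $\|F\|$, and
\[
\osc_\Lambda F:=\sup\{|F(\eta)-F(\omega)|:\eta_\Lambda=\omega_\Lambda\}
\]
tends to zero as $\Lambda\uparrow\Z^d$.

We fix a translation-invariant specification $\gamma=(\gamma_\Lambda)_{\Lambda\Subset\Z^d}$, see \cite{Ge11}. We assume that it is \emph{quasilocal}, so that each kernel $\gamma_\Lambda$ maps $C(\Omega)$ to itself, and \emph{non-null}, so that its single-site probabilities are at least some $\delta>0$. Applying consistency one site at a time gives
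\begin{equation}\label{nonnull}
\gamma_\Lambda\one_\xi\ge\delta^{|\Lambda|}\qquad\text{for all }\xi\in\{1,\dots,q\}^\Lambda .
\end{equation}
The set $\GG(\gamma)$ of \emph{Gibbs measures} consists of the probability measures $\mu$ that satisfy the DLR equations $\mu(\gamma_\Lambda F)=\mu(F)$. For such a $\mu$ and any probability measure $\nu$, the \emph{local density} and the \emph{relative entropy} in $\Lambda$ are
\[
f^\nu_\Lambda(\eta):=\frac{\nu(\eta_\Lambda)}{\mu(\eta_\Lambda)}\qquad\text{and}\qquad h_\Lambda(\nu|\mu):=\nu(\log f^\nu_\Lambda).
\]
For $\nu$-almost every $\eta$ we have $f^\nu_\Lambda(\eta)>0$ for all $\Lambda$. By Jensen's inequality and \eqref{nonnull},
\begin{equation}\label{range}
0\le h_\Lambda(\nu|\mu)\le|\Lambda|\log(1/\delta).
\end{equation}

\subsection{The dynamics and its entropy loss}
Let $c_\Delta(\eta,\xi)\ge0$ be the rate at which $\eta_\Delta$ is replaced by $\xi$. We call $\Delta\Subset\Z^d$ an \emph{update set} if this rate is positive for some $\eta$ and some $\xi\ne\eta_\Delta$. A \emph{transition} is a pair $e=(\Delta,\xi)$ of an update set and an arbitrary $\xi\in\{1,\dots,q\}^\Delta$. With the abbreviations
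\[
c_e(\eta):=c_\Delta(\eta,\xi),\qquad \eta^e:=\xi\eta_{\Delta^c},\qquad F^e(\eta):=F(\eta^e),
\]
the generator is $LF=\sum_e c_e\,(F^e-F)$. If $F$ is $\Lambda$-local, then so is $F^e$. The following condition is in force throughout.

\begin{cond}\label{standing}
The generator $L$ is well-defined in the sense of \cite[Chapter I]{Li85}, its rates are translation invariant, and there are finitely many update sets up to translation. The measure $\mu\in\GG(\gamma)\cap\PP_\theta$ is time-stationary for $L$.
\end{cond}

For such rates, well-definedness means that each $c_e$ lies in the space $\CC$ of continuous functions whose single-site oscillations are summable over $\Z^d$. By \cite[Theorem I.3.9]{Li85}, the closure of $L$ on $\CC$ generates a strongly continuous Markov semigroup $(P_t)_{t\ge0}$ on $C(\Omega)$. We write $\nu_t:=\nu P_t$. This evolution preserves $\PP_\theta$, and $\frac{d}{dt}\nu_t(F)=\nu_t(LF)$ for $F\in\CC$. If $F$ is local, then both $F$ and $LF$ lie in $\CC$, and $\mu(LF)=0$. A \emph{limit point} of $(\nu_t)$ is a weak limit of $\nu_{t_k}$ along some sequence $t_k\uparrow\infty$.

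Let $\Lambda_n=[-2^n+1,2^n-1]^d$ and $\tilde\Lambda_n=[-2^n+n,2^n-n]^d$. Let $E_n$ be the set of transitions whose update set meets $\Lambda_n$. With $f=f^\nu_{\Lambda_n}$, the \emph{relative entropy loss} and the \emph{approximating relative entropy loss} of \cite{JaKu19} are
\[
g^n_L(\nu|\mu):=\frac{d}{dt}\Big|_{t=0}h_{\Lambda_n}(\nu_t|\mu),\qquad
\tilde g^n_L(\nu|\mu):=\sum_{e=(\Delta,\xi)\in E_n}\frac{|\Delta\cap\tilde\Lambda_n|}{|\Delta\cap\Lambda_n|}\,\nu\Big(c_e\log\frac{f^e}{f}\Big).
\]
In the second expression we have carried out the sum over sites that appears in \cite{JaKu19}, and written the rates as in Section~4.4 of that paper. Integrals with a factor $c_e$ are understood with respect to the finite measure $c_e\nu$. The corresponding densities are
\[
g_L(\nu|\mu):=\limsup_{n\uparrow\infty}\frac{g^n_L(\nu|\mu)}{|\Lambda_n|},\qquad
\tilde g_L(\nu|\mu):=\limsup_{n\uparrow\infty}\frac{\tilde g^n_L(\nu|\mu)}{|\Lambda_n|}.
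\]

\subsection{Attractor property under a zero entropy loss condition}
To allow for conserved quantities, the hypothesis on the entropy loss is imposed only on a subset of $\PP_\theta$.

\begin{cond}\label{zero}
The set $D\subset\PP_\theta$ is weakly closed and preserved by the dynamics, and at least one of the following holds.
\begin{enumerate}
\item Every $\rho\in D$ with $g_L(\rho|\mu)=0$ belongs to $\GG(\gamma)$.
\item Every $\rho\in D$ with $\tilde g_L(\rho|\mu)=0$ belongs to $\GG(\gamma)$.
\end{enumerate}
\end{cond}

\begin{thm}\label{main}
Assume Condition~\ref{standing}, let $\nu\in\PP_\theta$, and let $\nu_*$ be a limit point of $(\nu_t)$. Then
\[
g_L(\nu_*|\mu)=\tilde g_L(\nu_*|\mu)=0.
\]
In particular, if $D$ satisfies Condition~\ref{zero} and $\nu\in D$, then $\nu_*\in\GG(\gamma)$.
\end{thm}

This contains both \cite[Theorem 2.8]{JaKu19} and \cite[Theorem 2.10]{JaKu19}, where $D$ is called $D_L(\mu)$. Those theorems also assume that $\mu$ is asymptotically decoupled, that the positive rates are bounded away from zero, and that $L$ cannot enter trap states. The first further requires that $\nu_*$ and the measures $\nu_{t_k}$ are non-null, and the second that $\tilde g_L(\cdot|\mu)\le0$ on $D$.

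\subsection{Attractor property for irreducible dynamics}
We call $L$ \emph{irreducible} if, whenever two configurations differ at finitely many sites, each can be reached from the other by finitely many jumps $\eta\to\eta^e$ with $c_e(\eta)>0$.

\begin{thm}\label{irred}
Assume Condition~\ref{standing} and let $L$ be irreducible. Then, for every $\nu\in\PP_\theta$, all limit points of $(\nu_t)$ belong to $\GG(\gamma)$.
\end{thm}

This contains \cite[Theorem 2.12]{JaKu19}, in which $\mu$ is reversible. It also gives the attractor property of \cite{JaKo23} without the minimal transition rate and the summable oscillations of $\gamma$ assumed there.

\section{Strategy of proof}\label{strategy}
We show that limit points satisfy a family of linear equations, and we read both theorems off these equations. For a transition $e=(\Delta,\xi)$, define an operator on $C(\Omega)$ by
\[
T_eF:=w_e\,\gamma_\Delta F,\qquad\text{where}\quad w_e:=\frac{\one_\xi}{\gamma_\Delta\one_\xi}.
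\]
Let $R$ be the largest size of an update set, and put
\[
K:=\delta^{-R},\qquad \bar c:=\max_e\|c_e\|,\qquad M:=(K+1)\bar c.
\]
Then $0\le w_e\le K$ by \eqref{nonnull}. We first record three routine facts.

\begin{lem}\label{basic}
Let $\nu$ be a probability measure on $\Omega$, let $\Lambda\Subset\Z^d$, and put $f=f^\nu_\Lambda$.
\begin{enumerate}
\item[(a)] For every transition $e$ and all $F,G\in C(\Omega)$,
\begin{gather}
\mu(F\,G^e)=\mu(G\,T_eF),\label{adjoint}\\
\nu(f^e/f)\le K.\label{ratio}
\end{gather}
\item[(b)] If $\Lambda=\Lambda_n$ and $f^e>0$ holds $c_e\nu$-almost everywhere for every $e$, then
\begin{equation}\label{loss}
g^n_L(\nu|\mu)=\sum_{e\in E_n}\nu\Big(c_e\log\frac{f^e}{f}\Big).
\end{equation}
\item[(c)] Let $\eps(e,\Lambda)\ge0$ be bounded and invariant under simultaneous translation of $e$ and $\Lambda$. If $\eps(e,\Lambda)\to0$ as $\Lambda\uparrow\Z^d$ for each $e$, then $\sum_{e\in E_n}\eps(e,\Lambda_n)=o(|\Lambda_n|)$.
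\end{enumerate}
\end{lem}

Taking $G=1$ in \eqref{adjoint} gives $\mu(T_eF)=\mu(F)$. We ask for this identity only where the transition $e$ can occur.

\begin{defn}
A probability measure $\nu$ is \emph{Gibbs along $L$} if
\begin{equation}\label{along}
\nu\big(T_e(c_e\phi)\big)=\nu(c_e\phi)\qquad\text{for all transitions $e$ and all }\phi\in C(\Omega).
\end{equation}
\end{defn}

The main step is that the defect in \eqref{along} vanishes along every translation-invariant trajectory.

\begin{prop}\label{decay}
Let $\nu\in\PP_\theta$, let $e$ be a transition, and let $\phi\in C(\Omega)$ with $\|\phi\|\le1$. Then the function $a(t):=\nu_t\big(T_e(c_e\phi)-c_e\phi\big)$ satisfies
\[
\int_0^\infty a(t)^2\,dt\le16M\log(1/\delta)\qquad\text{and}\qquad\lim_{t\uparrow\infty}a(t)=0.
\]
Hence every limit point of $(\nu_t)$ is Gibbs along $L$.
\end{prop}

The second proposition translates \eqref{along} into statements about local densities. It involves no time evolution.

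\begin{prop}\label{static}
Let $\nu$ be Gibbs along $L$, let $e$ be a transition, and write $f_\Lambda=f^\nu_\Lambda$.
\begin{enumerate}
\item[(a)] If $c_e(\eta)>0$, then $f_\Lambda(\eta^e)=(1+o(1))f_\Lambda(\eta)$ as $\Lambda\uparrow\Z^d$.
\item[(b)] For all $\Lambda\Subset\Z^d$ we have $\nu(c_ef_\Lambda/f^e_\Lambda)\le\bar c\,q^RK^2$.
\end{enumerate}
\end{prop}

Both theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{main}]
The measure $\nu_*$ is translation invariant, and it is Gibbs along $L$ by Proposition~\ref{decay}. Put $f_\Lambda=f^{\nu_*}_\Lambda$ and $X_{e,\Lambda}=f^e_\Lambda/f_\Lambda$. By Proposition~\ref{static}(a), $\log X_{e,\Lambda}\to0$ holds $c_e\nu_*$-almost everywhere as $\Lambda\uparrow\Z^d$. Since $(\log x)^2\le x+1/x$, the bound \eqref{ratio} and Proposition~\ref{static}(b) show that $\log X_{e,\Lambda}$ is bounded in $L^2(c_e\nu_*)$, uniformly in $e$ and $\Lambda$. Therefore
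\[
\eps(e,\Lambda):=\nu_*\big(c_e\,|\log X_{e,\Lambda}|\big)
\]
is bounded and, by uniform integrability, tends to zero as $\Lambda\uparrow\Z^d$. Its finiteness also shows that Lemma~\ref{basic}(b) applies to $\nu_*$. Thus $|g^n_L(\nu_*|\mu)|$ and $|\tilde g^n_L(\nu_*|\mu)|$ are both at most $\sum_{e\in E_n}\eps(e,\Lambda_n)$, which is $o(|\Lambda_n|)$ by Lemma~\ref{basic}(c).

If $\nu\in D$, then $\nu_*\in D$, because $D$ is closed and preserved by the dynamics. Either alternative in Condition~\ref{zero} now gives $\nu_*\in\GG(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irred}]
Let $\nu_*$ be a limit point, put $f_\Lambda=f^{\nu_*}_\Lambda$, and fix $V\Subset\Z^d$. By Proposition~\ref{decay} we may apply Proposition~\ref{static}(a) along the chains of jumps given by irreducibility. This yields $f_\Lambda(\zeta\eta_{V^c})=(1+o(1))f_\Lambda(\eta)$ for all $\eta\in\Omega$ and $\zeta\in\{1,\dots,q\}^V$. Hence, for $\nu_*$-almost every $\eta$,
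\[
\nu_*(\zeta|\eta_{\Lambda\setminus V})
=\frac{f_\Lambda(\zeta\eta_{V^c})\,\mu(\zeta|\eta_{\Lambda\setminus V})}{\sum_{\zeta'}f_\Lambda(\zeta'\eta_{V^c})\,\mu(\zeta'|\eta_{\Lambda\setminus V})}
=(1+o(1))\,\mu(\zeta|\eta_{\Lambda\setminus V}).
\]
Along $\Lambda=\Lambda_n$, the left side converges almost surely to $\nu_*(\zeta|\eta_{V^c})$ by martingale convergence. By the DLR equations, $\mu(\zeta|\eta_{\Lambda\setminus V})$ is an average of $\gamma_V\one_\zeta$ over configurations that agree with $\eta$ on $\Lambda\setminus V$. By quasilocality it converges to $\gamma_V\one_\zeta(\eta)$ for every $\eta$. So $\nu_*\in\GG(\gamma)$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{basic}}
All three parts are direct computations.

\begin{proof}
(a) Let $e=(\Delta,\xi)$. We have $Gw_e=G^ew_e$ and $\gamma_\Delta w_e=1$, and neither $G^e$ nor $\gamma_\Delta F$ depends on the spins in $\Delta$. By the DLR equation in $\Delta$, both sides of \eqref{adjoint} therefore equal $\mu(G^e\gamma_\Delta F)$. Since $f^e$ is $\Lambda$-local, it follows that $\nu(f^e/f)\le\mu(f^e)=\mu(fw_e)\le K$.

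(b) For $\omega\in\{1,\dots,q\}^\Lambda$ put $p_\omega(t)=\nu_t(\omega)$. This function is twice continuously differentiable, since $L\one_\omega\in\CC$. If $p_\omega(0)=0$, then $p_\omega'(0)=\sum_e\nu(c_e\one_\omega^e)=0$ by hypothesis. So $p_\omega(t)=O(t^2)$, and $\omega$ contributes only $o(t)$ to $h_\Lambda(\nu_t|\mu)$. Differentiating the other terms gives
\[
g^n_L(\nu|\mu)=\sum_{\omega:\,\nu(\omega)>0}\nu(L\one_\omega)\big(1+\log f(\omega)\big)=\nu(LG),
\]
where $G=1+\log f$ on $\{f>0\}$ and $G=0$ elsewhere. As $G^e-G=\log(f^e/f)$ holds $c_e\nu$-almost everywhere, this is \eqref{loss}.

(c) There are finitely many transitions up to translation. So for each $\kappa>0$ there is an $m$ such that $\eps(e,\Lambda)\le\kappa$ whenever $\Lambda$ contains the $m$-neighbourhood of the update set of $e$. For $\Lambda=\Lambda_n$ this covers all but $o(|\Lambda_n|)$ of the $O(|\Lambda_n|)$ transitions in $E_n$.
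\end{proof}

\subsection{Proof of Proposition~\ref{decay}}
We insert \eqref{tangent} into \eqref{loss} and then move between $\nu_t$ and $\mu$ by the following observation. If $f=f^\nu_\Lambda$, then $\nu$ and $f\mu$ give the same mass to each cylinder over $\Lambda$. Summing over these cylinders gives
\begin{equation}\label{swap}
|\nu(FG)-\mu(fFG)|\le\nu(|G|)\,\osc_\Lambda F\qquad\text{for $F\in C(\Omega)$ and $\Lambda$-local $G$}.
\end{equation}

\begin{proof}
Replacing $\nu$ by $(\nu+\mu)/2$ halves $a$, because $\mu$ is stationary and satisfies \eqref{along}. We may therefore assume that $\nu_t\ge\mu/2$ for all $t$, and prove the bound with $4$ in place of $16$. All local densities are now positive. So $H(t):=h_{\Lambda_n}(\nu_t|\mu)$ is continuously differentiable, and $H'(t)=g^n_L(\nu_t|\mu)$ is given by \eqref{loss}.

Call the given transition $e_0$. If $e$ is a translate of $e_0$, let $\phi_e$ be the corresponding translate of $\phi$, and otherwise let $\phi_e=0$. Put $\psi_e=T_e(c_e\phi_e)-c_e\phi_e$. Then $\nu_t(\psi_e)=a(t)$ for every translate $e$ of $e_0$, and $|a(t)|\le M$.

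Fix $t\ge0$ and $|s|\le1/2$, and write $\Lambda=\Lambda_n$ and $f=f^{\nu_t}_\Lambda$. By \eqref{tangent} with $u=s\phi_e$,
\begin{equation}\label{first}
H'(t)\le\sum_{e\in E_n}\Big[\nu_t\Big(c_e(1+s\phi_e)\Big(\frac{f^e}{f}-1\Big)\Big)+s^2\nu_t(c_e\phi_e^2)\Big].
\end{equation}
We apply \eqref{swap} with $G=f^e/f-1$, then \eqref{adjoint}, and then \eqref{swap} with $G=1$:
\begin{align*}
\nu_t\Big(c_e(1+s\phi_e)\Big(\frac{f^e}{f}-1\Big)\Big)
&\approx\mu\big(c_e(1+s\phi_e)(f^e-f)\big)\\
&=\mu\big(c_e(f^e-f)\big)+s\,\mu(f\psi_e)\\
&\approx\mu\big(c_e(f^e-f)\big)+s\,\nu_t(\psi_e).
\end{align*}
By \eqref{ratio} we have $\nu_t(|f^e/f-1|)\le K+1$. So the total error in the two steps marked $\approx$ is at most
\[
\eps(e,\Lambda):=(K+1)\big(\osc_\Lambda c_e+\osc_\Lambda(c_e\phi_e)\big)+\osc_\Lambda\psi_e .
\]
The sum $\eps_n:=\sum_{e\in E_n}\eps(e,\Lambda_n)$ depends on neither $t$ nor $s$, and it is $o(|\Lambda_n|)$ by Lemma~\ref{basic}(c). By stationarity,
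\[
\sum_{e\in E_n}\mu\big(c_e(f^e-f)\big)=\mu(Lf)=0.
\]
Let $N_n\ge|\Lambda_n|$ be the number of translates of $e_0$ in $E_n$. Then \eqref{first} gives
\[
H'(t)\le N_n\big(s\,a(t)+Ms^2\big)+\eps_n .
\]
The choice $s=-a(t)/(2M)$ is admissible and yields $H'(t)\le-|\Lambda_n|\,a(t)^2/(4M)+\eps_n$. Integrating over $[0,\tau]$ and using \eqref{range}, we obtain
\[
\frac1{4M}\int_0^\tau a(t)^2\,dt\le\log\frac1\delta+\frac{\tau\eps_n}{|\Lambda_n|}.
\]
Letting first $n\uparrow\infty$ and then $\tau\uparrow\infty$ proves the integral bound.

Finally, $|a(t+h)-a(t)|\le\|P_h\psi_{e_0}-\psi_{e_0}\|$, so $a$ is uniformly continuous. If $a$ did not tend to zero, then $|a|$ would exceed a positive constant on infinitely many disjoint intervals of a fixed length, contradicting the integral bound. Since $\psi_{e_0}$ is continuous, $\nu_*(\psi_{e_0})=0$ for every limit point $\nu_*$. By linearity in $\phi$, this is \eqref{along}.
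\end{proof}

\subsection{Proof of Proposition~\ref{static}}
Each part comes from one choice of $\phi$ in \eqref{along}.

\begin{proof}
Let $e=(\Delta,\xi)$.

(a) For large $\Lambda\supset\Delta$, the rate $c_e$ is positive on the cylinder of $\eta_\Lambda$. So $\phi=\one_{\eta_\Lambda}/c_e$, extended by zero outside this cylinder, is continuous. By the definition of $T_e$,
\[
T_e\one_{\eta_\Lambda}=r\,\one_{\eta^e_\Lambda},\qquad\text{where}\quad r:=\frac{\gamma_\Delta\one_{\eta_\Delta}}{\gamma_\Delta\one_\xi}.
\]
The function $r$ is continuous, positive and independent of $\Lambda$. Hence \eqref{along} gives
\[
\nu(\eta_\Lambda)=\nu(r\,\one_{\eta^e_\Lambda})=\big(r(\eta^e)+o(1)\big)\,\nu(\eta^e_\Lambda).
\]
The same relation holds for $\mu$, and dividing one by the other proves the claim.

(b) Write $f=f_\Lambda$ and take $\phi=f/(f^e+\kappa)$ with $\kappa>0$. The function $f^e$ does not depend on the spins in $\Delta$, and it equals $f$ wherever $w_e\ne0$. Therefore
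\[
T_e(c_e\phi)=\frac{w_e\,\gamma_\Delta(c_ef)}{f+\kappa}\le K\bar c\sum_{\zeta\in\{1,\dots,q\}^\Delta}\frac{f^{(\Delta,\zeta)}}{f+\kappa}.
\]
By \eqref{along} and \eqref{ratio}, $\nu(c_e\phi)\le\bar c\,q^RK^2$. Monotone convergence as $\kappa\downarrow0$ finishes the proof.
\end{proof}

\section{Appendix: A single site}
Consider a Markov chain on $\{1,\dots,q\}$ with jump rates $\ell_{ij}$ and a positive stationary distribution $\mu$. Let $\nu$ be positive and put $f_i=\nu_i/\mu_i$. Apply \eqref{tangent} with $u=s$ to one jump $k\to l$, and with $u=0$ to all others. This bounds the entropy loss by
\[
\sum_{i\ne j}\nu_i\ell_{ij}\log\frac{f_j}{f_i}
\le\sum_{i\ne j}\mu_i\ell_{ij}(f_j-f_i)+s\,\ell_{kl}\Big(\frac{\mu_k}{\mu_l}\nu_l-\nu_k\Big)+s^2\ell_{kl}.
\]
The sum on the right vanishes by stationarity, whether or not $\mu$ is reversible. The coefficient of $s$ corresponds to $a(t)$. It is linear in $\nu$, and for $\ell_{kl}>0$ it vanishes exactly when $f_k=f_l$. The proof of Proposition~\ref{decay} makes this computation for all translates of one transition at once.

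\end{document}
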